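\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{\bf Anomalous Scaling and Optimal Truncation\\ in the Real-Space Renormalization Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the block RG with free boundary conditions for the 1D tight-binding model when any number $k$ of states is kept. We prove that the $1/N^2$-law found by Mart\'{\i}n-Delgado and Sierra holds for $k=2$ and fails for every $k\ge3$. For large $k$ the finite-size exponent is $2-2/(\pi^2k\ln2)+o(1/k)$. We then give a new truncation rule which restores the law, together with its coefficient, for any fixed number of levels and for both free and fixed boundary conditions. For the lowest nonzero level its relative error is at most $2^{-k^2/2}k^{-2k}e^{O(k)}$, uniformly in the size $N$. For free boundary conditions we prove that no variational block RG with identical blocks has a better rate.
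\end{abstract}

\noindent PACS numbers: 05.10.Cc, 05.50.+q, 64.60.Ak

\section{Introduction}

Wilson's solution of the Kondo problem \cite{wilson} suggested a general approach to quantum lattice Hamiltonians: join two blocks, keep the lowest states, and repeat. This Block Renormalization Group (BRG) fails even for one particle in a box. White and Noack \cite{wn} traced the failure to the boundary conditions (BC's) imposed on the blocks. They cured it numerically, either by combining several BC's or by embedding the block in a larger one. The second idea led to the Density Matrix RG \cite{white}, which treats the one-particle problem very accurately by sweeping through the sites with position-dependent bases \cite{msn}.

Mart\'{\i}n-Delgado and Sierra \cite{ms} returned to the plain BRG and gave free BC's to every block. With two states they obtained the exact ground state. Iterating their recursion numerically, they found a gap $12.6751/N^2$, against the exact $\pi^2/N^2$, and they expected the method to account for the other excited states too. The extension to $k$ states is the Correlated Block RG (CBRG) of Mart\'{\i}n-Delgado, Rodr\'{\i}guez-Laguna and Sierra \cite{cbrg}. There the gap was fitted to $N^{-\theta}$, and values of $\theta$ between $1.97$ and $1.99$ were taken as support for $\theta=2$. This performance was later attributed to the approximate self-similarity of the free eigenfunctions \cite{rs}.

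These works give no error bound valid for all sizes. The a priori bound of Elssel and Voss \cite{ev} for multilevel substructuring, a related method of numerical analysis, deteriorates with the number of steps.

In this paper we obtain three results.
\begin{enumerate}
\item The deviation of $\theta$ from 2 is real. It occurs for every $k\ge3$, and we compute it for large $k$ (Theorems 1 and 2).
\item A different choice of the kept states gives the low spectrum with an explicit error bound independent of $N$ (Theorem 3). Eleven states give the coefficient $\pi^2$ with relative error below $10^{-15}$, also for fixed BC's.
\item For free BC's the rate of convergence of this new method is optimal (Theorem 4).
\end{enumerate}
All derivations are analytical. The only numerical data we use are quoted from \cite{ms,cbrg}.

\section{Free Boundary Conditions and the RG Flow}

On a chain of $N$ sites the two Hamiltonians are defined by
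\[
\langle u,H_{Free}u\rangle=\sum_{j=1}^{N-1}\bigl(u(j+1)-u(j)\bigr)^2,\qquad
\langle u,H_{Fixed}u\rangle=\langle u,H_{Free}u\rangle+u(1)^2+u(N)^2 .
\]
Put $E_n(N)=4\sin^2(\pi n/2N)$. The exact levels are $E_n(N)$, $0\le n<N$, for free BC's, and $E_n(N+1)$, $1\le n\le N$, for fixed BC's. The {\em levels of a subspace} are the eigenvalues of the Hamiltonian projected onto it, numbered in the same way. They are upper bounds to the exact ones.

By a {\em $k$-state BRG} we mean any sequence of spaces $V_m$ of real wave-functions on $L_m=2^mL_0$ sites such that
\begin{equation}\label{class}
V_{m+1}\subset V_m\oplus V_m,\qquad \dim V_m\le k .
\end{equation}
Its output for $N=L_m$ consists of the levels $\lambda_n^{(m)}$ of $V_m$.

Until Section 5 we take free BC's and the {\em energy truncation}. That is, $V_0$ is spanned by the $k$ lowest states on $L_0\ge k$ sites, and $V_{m+1}$ by the $k$ lowest states of the superblock $V_m\oplus V_m$. The method of \cite{ms} has $k=2$, $L_0=3$. The CBRG has $L_0=k$.

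Consider one step, and drop the index $m$. Let $\psi_n$ be the normalized block states, of parity $(-1)^n$, and let $w_n=4\psi_n(1)^2$. In particular $\lambda_0=0$ and $w_0=4/L$. The even and odd superblock states are $(u,\pm\bar u)/\sqrt2$, where $\bar u$ is the mirror image of $u$. The central link costs nothing in the even sector and $2u(L)^2$ in the odd one. This is a positive perturbation of rank one, so the superblock levels $\mu_n$ and weights $\hat w_n$ satisfy
\begin{equation}\label{inter}
\mu_{2n}=\lambda_n\le\mu_{2n+1}\le\lambda_{n+1},\qquad \hat w_{2n}=w_n/2 ,
\end{equation}
with no upper constraint on $\mu_{2k-1}$. Parities therefore alternate again. Degeneracies, if any occur, are resolved in this order.

Introduce the boundary Green functions
\begin{equation}\label{eo}
e(z)=1+\sum_{n\ \rm even}\frac{w_n}{\lambda_n-z},\qquad
o(z)=1+\sum_{n\ \rm odd}\frac{w_n}{\lambda_n-z},\qquad g=e+o ,
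\end{equation}
and let $\hat e,\hat o$ be those of the superblock. The block resolvent has entries $G_{11}=G_{LL}=(g-2)/4$ and $G_{1L}=(e-o)/4$. In the odd sector, $G_{11}$ is replaced by $G_{11}-2G_{1L}^2/(1+2G_{LL})$, and the characteristic polynomial is multiplied by $1+2G_{LL}$. Hence
\begin{equation}\label{ahm}
\hat e=\frac{e+o}{2},\qquad
\hat o=\frac g2-\frac{(e-o)^2}{2g}=\frac{2eo}{e+o},\qquad
\prod_{n=0}^{k-1}\frac{\mu_{2n+1}-z}{\lambda_n-z}=\frac{g}{2}.
\end{equation}
{\em Joining two blocks replaces $e$ and $o$ by their arithmetic and harmonic means.} The truncation then removes the terms with $n\ge k$, whose sums we call $r^e_m$ and $r^o_m$:
\begin{equation}\label{trunc}
e_{m+1}=\hat e_m-r_m^e,\qquad o_{m+1}=\hat o_m-r_m^o,\qquad r_m\equiv r_m^e+r_m^o .
\end{equation}
For $L_0=k$, solving the difference equation with sources at the two ends gives the initial data
\begin{equation}\label{init}
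e_0=\sqrt{1-4/z}\;\frac{1+e^{iqk}}{1-e^{iqk}},\qquad
o_0=\sqrt{1-4/z}\;\frac{1-e^{iqk}}{1+e^{iqk}} .
\end{equation}
Here $z=4\sin^2(q/2)$, $\Imm q>0$, and the root is positive for $z<0$.

We shall follow the quantities
\[
R_m=o_m(0),\quad S_m=\lim_{z\to0}\Bigl(e_m(z)+\frac4{L_mz}\Bigr),\quad
T_m=\sum_{n\ge1}\frac1{\lambda_n^{(m)}},\quad Z_m=\frac{R_m}{L_m},\quad \sigma_m=R_mL_m .
\]
Without truncation $R_m=L_m$, so $R_m$ plays the role of the resistance of the block. Expanding (\ref{ahm}) at $z=0$, and recalling that the discarded terms are nonnegative there, we get
\begin{equation}\label{RST}
R_{m+1}=2R_m-r^o_m(0),\qquad S_{m+1}\le\frac{R_m+S_m}2,\qquad
T_{m+1}\le2T_m+\frac{L_m(R_m+S_m)}4 .
\end{equation}
For $0<z<\mu_1$ the product in (\ref{ahm}) is negative, while $g(z)\ge R-4/(Lz)$. Thus
\begin{equation}\label{gap}
1/T_{m+1}\le\lambda_1^{(m+1)}\le4/\sigma_m .
\end{equation}

\section{Breakdown of the $1/N^2$-Law}

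\noindent{\bf Theorem 1.} {\em Fix $L_0\ge k$ and use the energy truncation. If $k=2$, then $N^2\lambda_1^{(m)}$ stays between two positive constants. If $k\ge3$, there are $c>0$ and $\theta<2$ such that $\lambda_1^{(m)}\ge cN^{-\theta}$ for all $N=L_m$.}

\medskip
Let $k=2$. Completeness and the trace in the odd sector give
\[
\hat w_1+\hat w_3=\tfrac12(w_0+w_1)=\mu_1+\mu_3-\lambda_1\le\mu_3 .
\]
So $r^o_m(0)=\hat w_3/\mu_3\le1$ and $R_m-1\ge2^m(R_0-1)>0$. The upper bound follows from (\ref{gap}), and the lower bound from $\lambda_1\ge E_1$.

Now let $k\ge3$. By (\ref{RST}), a bound $R_m\le B2^{\gamma m}$ for $m\le M$, with $\frac12\le\gamma\le1$, implies
\begin{equation}\label{ST}
S_m\le CB2^{\gamma m},\qquad T_m\le CB2^{\gamma m}L_m\qquad(m\le M),
\end{equation}
where $C$ depends only on $k$ and $L_0$. If $R_m2^{-\gamma m}$ is bounded for some such $\gamma<1$, the theorem follows with $\theta=1+\gamma$.

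Suppose it is not. Choosing record values of $R_m2^{-\gamma m}$, we find sequences $\gamma\to1$ and $M\to\infty$ with
\[
2^{-s}\le R_{M-s}/R_M\le2^{-\gamma s}\qquad(0\le s\le M).
\]
By (\ref{gap}) and (\ref{ST}), along a subsequence we have for every $s\ge0$
\begin{equation}\label{ell}
\sigma_M\lambda_1^{(M-s)}\to\ell_s\in[4^s/C,\;4^{s+2}] .
\end{equation}
We may also assume that $e_{M-s}(z/\sigma_M)/R_M$ and $o_{M-s}(z/\sigma_M)/R_M$ converge term by term, to rational functions $\mathsf e_s$ and $\mathsf o_s$. Both $\mathsf e_s+2^{s+2}/z$ and $\mathsf o_s$ are finite sums of terms $\alpha/(1-\beta z)$, with $\alpha\ge0$, $0\le\beta\le1/\ell_s$ and $\sum\alpha\le C2^{-s}$. Also $\mathsf o_s(0)=2^{-s}$.

For $z<0$ we have $0\le r^o_{M-s-1}(z)\le2R_{M-s-1}-R_{M-s}$, which is negligible compared with $R_M$. Therefore
\[
2/\mathsf o_s=1/\mathsf e_{s+1}+1/\mathsf o_{s+1} .
\]
Each of these functions has positive derivative at any real zero, so the poles on the right cannot cancel. Consequently {\em every real zero of every $\mathsf e_s$, $s\ge1$, is a zero of $\mathsf o_0$}.

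By (\ref{ell}), $\ell_{s+1}<\ell_{s+2}$ for infinitely many $s$. For such an $s$, (\ref{ahm}) shows that $\mathsf e_{s+2}+\mathsf o_{s+2}$ vanishes at $\ell_{s+1}$, where $\mathsf o_{s+2}>0$. Hence $\mathsf o_{s+1}$ has a pole there. This pole comes from the level $n=1$ alone, because by (\ref{inter}) the level $n=2$ tends to $\ell_{s+2}$.

Since $k\ge3$, the next step keeps that level, as its level $n=2$, with half its weight. So $\mathsf e_s$ runs from $-\infty$ to $+\infty$ on $(0,\ell_{s+1})$ and has a zero there. This zero is at least a constant times $4^s$, because $\mathsf e_s(z)\le-2^{s+2}/z+2C2^{-s}$ for $0<z\le\ell_s/2$. The nonzero rational function $\mathsf o_0$ would then have infinitely many zeros. This contradiction proves Theorem 1.

\section{The Anomalous Exponent}

\noindent{\bf Theorem 2.} {\em For the energy truncation with $L_0=k$ and $N=2^mk$,
\begin{equation}\label{main}
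\ln\frac{\lambda_n^{(m)}}{E_n(N)}=\frac{2m}{\pi^2k}\bigl(1+o(1)\bigr)+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $m\ge0$ and $1\le n<k$.}

\medskip
Thus all the kept levels drift by a common factor, and they are asymptotically correct if and only if $k/\ln N\to\infty$. Moreover, every limit point $\theta$ of $-\ln\lambda_1^{(m)}/\ln N$ as $m\to\infty$ satisfies
\begin{equation}\label{theta}
\theta=2-\frac{2}{\pi^2\ln2}\,\frac1k+o(1/k).
\end{equation}
Table 1 compares this with the fits of \cite{cbrg}. For $k=10$ and $k=20$ the leading correction reproduces every printed digit. For $k=13$ there is a difference of $0.004$; we have not computed the higher-order terms.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline\hline
$k$ & $\theta$ fitted in \cite{cbrg}, Eq.~(2.15) & $2-2/(\pi^2k\ln2)$\\ \hline\hline
10 & 1.9708 & 1.9708\\ \hline
13 & 1.9734 & 1.9775\\ \hline
20 & 1.9854 & 1.9854\\ \hline\hline
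\end{tabular}
\caption{Published CBRG exponents and the leading terms of (\ref{theta}).}
\end{table}

In the proof $k$ is large, $c$ and $C$ are positive absolute constants, and all limits are uniform in $m$. We write $a_m=R_m/k$, and $\Lambda_m=\mu_k^{(m)}$ for the first level discarded from $V_m\oplus V_m$.

Any function $G$ of the form (\ref{eo}), or any sum of such functions, satisfies
\begin{equation}\label{sector}
G(-|z|)\sin(\phi/2)\le|G(z)|\le G(-|z|)/\sin(\phi/2),\qquad \phi=\arg z\in(0,\pi].
\end{equation}
The upper bound follows from $|\lambda-z|\ge(\lambda+|z|)\sin(\phi/2)$. The lower one follows from $\Imm[e^{i\phi/2}/(\lambda-z)]\ge\sin(\phi/2)/(\lambda+|z|)$.

\subsection*{A first bound on the discarded terms}

We show by induction that
\begin{equation}\label{apriori}
r_m(0)\le96\,a_m .
\end{equation}
Assume this before step $m$. Then $R_{j+1}\ge(2-96/k)R_j$ for $j<m$. The initial values are $R_0=k$, $S_0=(k^2+2)/3k$ and $T_0=(k^2-1)/6$. So (\ref{RST}) gives, for $j\le m$,
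\begin{equation}\label{sumrule}
S_j/R_j\le\tfrac13+C/k,\qquad T_j/\sigma_j\le\tfrac16+C/k .
\end{equation}
On the negative axis $\hat e+\hat o\le g$. Hence, for $0<t\le\Lambda_m$ and $j\le m$,
\[
r_m(0)\le2r_m(-t)\le2g_j(-t).
\]
Choose $s$ with $2^{s+1}\le k<2^{s+2}$.

If $m\ge s$, take $j=m-s$ and $t=1/\sigma_j$. This is allowed, since (\ref{inter}) and (\ref{sumrule}) give $\Lambda_m\ge\lambda_1^{(j)}\ge t$. Then $g_j(-t)\le4R_j+S_j+R_j\le6R_j\le48a_m$.

If $m<s$, take $j=0$ and $t=4^{-m}\le E_k(2L_m)\le\Lambda_m$. Since $2^m\le k/4$, (\ref{init}) gives $g_0(-t)\le5\cdot2^m\le10a_m$.

This proves (\ref{apriori}). In particular $Z_j/Z_m\to1$ whenever $|m-j|=O(\ln k)$, and $\sum_{j<m}a_j\le2a_m$.

\subsection*{The position of the levels}

We claim that, locally uniformly for $x\notin[0,\infty)$,
\begin{equation}\label{cont}
\frac{e_m(x/\sigma_m)}{R_m}\to-\frac2{\sqrt x}\cot\frac{\sqrt x}2,\qquad
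\frac{o_m(x/\sigma_m)}{R_m}\to\frac2{\sqrt x}\tan\frac{\sqrt x}2 .
\end{equation}
Call the right-hand sides, multiplied by $R$ and evaluated at $x=RLz$, the continuum pair with parameters $(R,L)$. The two means in (\ref{ahm}) send it exactly to the pair with parameters $(2R,2L)$. On positive numbers both means are increasing and homogeneous, so they do not increase relative errors.

Fix $x<0$ and an integer $s$, and start at step $j=\max(m-s,0)$. If $j=0$, then (\ref{init}) agrees with the continuum pair up to a factor tending to 1. If $j>0$, then (\ref{sumrule}) gives $e_j=-4/(L_jz)$ and $o_j=R_j$ up to relative errors $O(4^{-s}|x|)$, and the same is true of the continuum pair. The remaining truncations, at most $s$ in number, are each $O(R_m/k)$. Letting $k\to\infty$ and then $s\to\infty$ proves (\ref{cont}) for $x<0$. Vitali's theorem and (\ref{sector}) give the rest.

Take any sequence of pairs $(k,m)$, $k\to\infty$, along which every $\sigma_m\lambda_n^{(m)}$ has a limit $x_n\le\infty$. By (\ref{sumrule}), $\sigma_m\lambda_n^{(m)}\ge n$ and $\sum_{n\ge1}1/x_n\le1/6$. Each pole $\pi^2p^2$ of (\ref{cont}) must occur among the $x_n$, since otherwise the left-hand sides would stay bounded near it. These poles already exhaust the sum $1/6$. Hence $\sigma_m\lambda_p^{(m)}\to\pi^2p^2$ for each fixed $p$.

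This extends to all levels up to the cutoff:
\begin{equation}\label{weyl}
Z_{m+1}\,\mu_n^{(m)}/E_n(L_{m+1})\to1\qquad\text{uniformly for }1\le n\le k .
\end{equation}
To see it, fix a large $P$. The case $n<2P$ has just been treated. Otherwise take the largest $s\le m+1$ with $p=\lfloor n/2^s\rfloor\ge P$, and put $j=m+1-s$. By (\ref{inter}),
\[
\lambda_p^{(j)}\le\mu_n^{(m)}\le\lambda_{p+1}^{(j)},\qquad E_p(L_j)\le E_n(L_{m+1})\le E_{p+1}(L_j).
\]
Either $p<2P$, or $j=0$ and the levels at step $j$ are exact. Also $Z_j/Z_{m+1}\to1$ and $E_{p+1}/E_p\le(1+1/P)^2$. Letting $P\to\infty$ gives (\ref{weyl}).

Taking $n=k$ we obtain
\begin{equation}\label{cut}
Z_m\Lambda_m\sim4\sin^2(2^{-m-2}\pi),\qquad \Lambda_0=2,\qquad \Lambda_{m+1}\le\Lambda_m/3,\qquad ck^2\le\sigma_m\Lambda_m\le Ck^2 .
\end{equation}
It remains to compute $Z_m$.

\subsection*{A contour formula for the discarded terms}

We use a variant of an inequality of Pleijel \cite{pleijel}. Let $G$ have the form (\ref{eo}), and let $r$ be the sum of its terms with poles above $\Lambda$. Let $z_0=\Lambda+ib$, with $b=\eta\Lambda$ and $0<\eta<1$. Let $\Gamma$ be the arc of $|z|=|z_0|$ running counterclockwise from $z_0$ to $\bar z_0$. Then
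\begin{equation}\label{pl}
\Bigl|1+r(\zeta)-\frac1{2\pi i}\int_\Gamma\frac{G(z)\,dz}{z-\zeta}\Bigr|\le C\eta|G(z_0)|\qquad(|\zeta|\le\Lambda/2).
\end{equation}
Indeed, if $\Gamma$ is closed by the vertical chord, the integral equals $1+r(\zeta)$ exactly. On the chord $(\Lambda+iy-\zeta)^{-1}=(\Lambda-\zeta)^{-1}+O(|y|/\Lambda^2)$. So it suffices to note that
\begin{gather*}
\Bigl|\int_{-b}^bG(\Lambda+iy)\,dy-2b\Ree G(z_0)\Bigr|\le2\pi b\Imm G(z_0),\\
|y|\,|G(\Lambda+iy)-G(z_0)|\le2b\Imm G(z_0)\qquad(|y|\le b).
\end{gather*}
Both hold term by term. For a pole at $\Lambda+v$, the first is $|\alpha-\sin\alpha\cos\alpha|\le\pi\sin^2\alpha$ with $\alpha=\arctan(b/v)$. The second follows from $|y|/|v-iy|\le b/|v-ib|$. By continuity, terms with a pole exactly at $\Lambda$ may be assigned to either side in (\ref{pl}).

\subsection*{The resistance lost in one step}

Only the odd discarded states reduce $R_m$. The main point is that they carry asymptotically half of $r_m$, however many steps have been made. Fix a small $\epsilon>0$ and put $d_m=r^e_m-r^o_m$. We prove by induction on $m$ that, for $k\ge k(\epsilon)$,
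\begin{equation}\label{half}
|d_m(\zeta)|\le\epsilon a_m\qquad(|\zeta|\le\Lambda_m/2).
\end{equation}

Let $\Gamma$ be the arc with $\Lambda=\Lambda_m$ and $\eta=\epsilon^2$. By (\ref{cut}), it lies in $|z|\le2.1$ and in every disc $|z|\le\Lambda_j/2$ with $j<m$. Put
\[
f(z)=\sqrt{Z_m}\,\sqrt{1-4/z}.
\]
On $\Gamma$ we have $|f|\le Ca_m$, and $\Imm f\ge ca_m$ when $0<\arg z\le\pi/2$.

Let $J\ge0$ be the first step with $\sigma_J\Lambda_m\ge X$, where $X$ is a large constant depending only on $\epsilon$. Then $0\le m-J=O(\ln k)$, so $Z_J/Z_m\to1$. For $k\ge k(\epsilon)$ we have
\begin{equation}\label{start}
|e_J-f|,\ |o_J-f|\le\epsilon^2a_m\qquad\text{on }\Gamma .
\end{equation}
If $J>0$, this follows from (\ref{cont}). In that case $x=\sigma_Jz$ stays in a compact set on which $\Imm\sqrt x\ge c\eta\sqrt X$, and $z\to0$. If $J=0$, it follows from (\ref{init}), because $\Imm\sqrt z\le2\sinh(\Imm q/2)$ gives $k\Imm q\ge c\eta\sqrt X$.

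We now follow the flow from $J$ to $m$. With $\Delta_j=e_j-o_j$, equations (\ref{ahm}) and (\ref{trunc}) read
\begin{equation}\label{flow}
g_{j+1}=g_j-\frac{\Delta_j^2}{2g_j}-r_j,\qquad \Delta_{j+1}=\frac{\Delta_j^2}{2g_j}-d_j .
\end{equation}
For $J\le j\le m$ let $A_j=\sum_{J\le i<j}r_i$. This function is analytic in $|z|<3\Lambda_m$. By (\ref{apriori}), on $\Gamma$ it satisfies $|A_j|\le Ca_m$ and $|\Imm A_j|\le Ca_m|\sin\arg z|$. Hence there are absolute constants $c_1,c_2>0$ such that
\begin{equation}\label{lower}
\sup_\Gamma|g_j-2f+A_j|\le c_1a_m\quad\Longrightarrow\quad\inf_\Gamma|g_j|\ge c_2a_m .
\end{equation}
For $\arg z$ up to a small absolute angle $\phi_0$, this is seen by taking imaginary parts. The bound at $\phi_0$ extends to $\phi_0\le\arg z\le\pi$ by (\ref{sector}), and to the lower half-plane by conjugation.

Let $D_j=\sup_\Gamma|\Delta_j|/a_m$, so that $D_J\le2\epsilon^2$. As long as (\ref{lower}) applies, (\ref{flow}) and the induction hypothesis give
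\[
D_{j+1}\le\frac{D_j^2}{2c_2}+\epsilon\,\frac{a_j}{a_m}.
\]
For $\epsilon\le c_2/2$ this implies $D_j\le2\epsilon$, then $D_{j+1}\le D_j/2+\epsilon a_j/a_m$, and so $\sum_jD_j^2\le C\epsilon^2$. By (\ref{start}) and (\ref{flow}), $|g_{j+1}-2f+A_{j+1}|\le C\epsilon^2a_m$. For small $\epsilon$, (\ref{lower}) therefore applies again at the next step. On reaching $j=m$ we find that both $\hat e_m$ and $\hat o_m$ equal $f-A_m/2+O(\epsilon^2a_m)$ on $\Gamma$.

Formula (\ref{pl}) now gives, for either parity,
\begin{equation}\label{tail}
1+r_m^{e,o}(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{f(z)-A_m(z)/2}{z-\zeta}\,dz+O(\epsilon^2a_m).
\end{equation}
Subtracting, $|d_m|\le C\epsilon^2a_m\le\epsilon a_m$. This closes the induction for (\ref{half}).

Finally set $\zeta=0$ in (\ref{tail}). Up to $O(\eta a_m)$, the integral is a mean over the circle. The mean of $A_m$ is $A_m(0)$. Since $f=2i\sqrt{Z_m/z}\,(1+O(\Lambda_m))$ for $0<\arg z<2\pi$, the mean of $f$ is, by (\ref{cut}),
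\[
\frac4\pi\sqrt{\frac{Z_m}{\Lambda_m}}\,\bigl(1+O(\epsilon+3^{-m})\bigr)=\frac{8a_m}{\pi^2}\bigl(1+O(\epsilon+3^{-m})\bigr).
\]
If $J>0$, then $m-J\to\infty$, so $\sum_{i<J}r_i(0)$ is negligible compared with $a_m$. Using (\ref{half}) to replace $r_i/2$ by $r_i^o$, we arrive at
\[
1+\sum_{i\le m}r_i^o(0)=\frac{8a_m}{\pi^2}\bigl(1+O(\epsilon+3^{-m})\bigr).
\]
Subtract the same relation for $m-1$, where $a_{m-1}\sim a_m/2$. The result is
\[
\frac{Z_{m+1}}{Z_m}=1-\frac{r_m^o(0)}{2R_m}=1-\frac2{\pi^2k}\bigl(1+O(\epsilon+3^{-m})\bigr),
\]
which for $m=0$ holds by (\ref{apriori}). Since $Z_0=1$, we get $-\ln Z_m=(2m/\pi^2k)(1+O(\epsilon))+O(1/k)$. As $\epsilon$ is arbitrary, this and (\ref{weyl}) prove Theorem 2.

\section{A Block RG with Size-Independent Accuracy}

The energy truncation loses a fraction of the resistance at every step. This can be prevented by keeping the linear function together with the constant one. We choose the other states by looking ahead to a few longer chains.

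The ingredients have separate precedents: superblocks \cite{wn,white}, static modes in substructuring \cite{cb}, the exact self-similarity of polynomials \cite{rs}, and interpolation in the energy as in rational Krylov methods \cite{ruhe}. The rate obtained below comes from targeting a geometric sequence of sizes.

Suppose that we want the levels $a=1,\dots,n$. Choose an integer $p\ge2$ and put
\begin{equation}\label{k}
\nu=\lceil n/2\rceil,\qquad s_0=\lceil\log_22n\rceil,\qquad k=2+n(2^{s_0}+1)+2\nu(p-1).
\end{equation}
For fixed BC's the last term of $k$ is to be replaced by $2n(p-1)$. Start with $L_0=k$ and $V_0=\mathbb R^k$.

Given $V_m$, let $W=V_m\oplus V_m$, on $L=L_{m+1}$ sites. Let $W^0$ consist of the functions in $W$ which vanish at both end sites. The solutions of the effective Schr\"odinger equation, {\em with no BC imposed}, form the space
\[
Y(z)=\{y\in W:\ \langle v,(H_{Free}-z)y\rangle=0\ \text{ for all }v\in W^0\}.
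\]
For each $0\le s<s_0+p$, diagonalize the chain made of $2^s$ copies of $W$, with the desired BC's at its two outer ends. Call its states $a=1,\dots,n$, chosen with definite parity, the targets. Define $V_{m+1}$ as the span of
\begin{enumerate}
\item the constant and the linear function;
\item the restrictions to single blocks of the targets with $s<s_0$;
\item the spaces $Y(z)$, where $z$ is the energy of a target with $s\ge s_0$.
\end{enumerate}
This rule uses only effective Hamiltonians, of size at most $2^{s_0+p}k$. It needs neither the exact spectrum nor the final value of $N$.

\medskip
\noindent{\bf Theorem 3.} {\em For free or fixed BC's this rule defines a $k$-state BRG. For every $N=L_m$ and $1\le a\le n$,
\begin{equation}\label{eps}
0\le1-\frac{E_a^{(exact)}}{\lambda_a^{(m)}}\le\varepsilon\equiv\frac{n\,4^{-p-\nu p(p-1)}}{[(\nu p)!]^4}.
\end{equation}
For free BC's the ground state is exact.}

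\medskip
For $n=1$ and either type of BC's, $k=2p+3$ and $\varepsilon=4^{-p^2}/(p!)^4$. Table 2 lists some values.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$k$ & 7 & 9 & 11 & 13\\ \hline
$\varepsilon$ & $2.5\times10^{-4}$ & $3.0\times10^{-9}$ & $7.1\times10^{-16}$ & $4.3\times10^{-24}$\\ \hline\hline
\end{tabular}
\caption{The bound (\ref{eps}) for $n=1$, rounded upwards. It holds after any number of steps.}
\end{table}

We prove by induction on $m$ that (\ref{eps}) holds for the chains of $2^s$ copies of $V_m$, for all $s\ge0$. At $m=0$ there is no error. Note that $\varepsilon\le1/(256n)$. By the induction hypothesis, each level $z$ with $a\le n$ of $2^{s_0+l}$ copies of $W$ obeys
\begin{equation}\label{small}
z\le\frac{\pi^24^{-l}}{4(1-\varepsilon)L^2}\le\frac{3\cdot4^{-l}}{L^2}\qquad(l\ge0).
\end{equation}

{\em Number of states.} Let $\Pi$ be the orthogonal projector onto $W^0$, and $D$ the Hamiltonian projected onto $W^0$. Its eigenvalues satisfy $\omega_i\ge E_i(L-1)\ge4i^2/L^2$. Write $y\in W$ as $y=\ell+y^0$, where $\ell$ is affine and $y^0\in W^0$. Since $\langle v,H_{Free}\ell\rangle=0$ for $v\in W^0$, for $z<\omega_1$ we have
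\begin{equation}\label{res}
y\in Y(z)\quad\Longleftrightarrow\quad y^0=z(D-z)^{-1}\Pi\ell .
\end{equation}
So each space in item 3 has dimension two, and there are at most $np$ of them. All our spaces are reflection invariant. For free BC's the argument for (\ref{inter}) then shows that a level with even $a$ repeats a level of the chain of half the length, which leaves at most $n+\nu(p-1)$ energies. Items 1 and 2 contribute at most $2+n(2^{s_0}-1)$ states. Hence $\dim V_{m+1}\le k$.

{\em Interpolation nodes.} Let $z_1,\dots,z_{\nu p}$ be the target energies with odd $a$ and $s=s_0+l$, $0\le l<p$. They are distinct, for the following reason. Two different numbers $a2^{-s}$ and $a'2^{-s'}$ with $a,a'\le n$ differ by at least $2^{-\max(s,s')}$, hence by a factor of at least $1+1/n$. The exact wave numbers $q=\pi a/N$ or $\pi a/(N+1)$ then differ by a factor of at least $1+1/(2n)$. So do the exact energies, as $\sin^2(q/2)/q$ is increasing in this range. A relative error $\varepsilon$ cannot close this separation.

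{\em Error made in one step.} The restriction to a block of an eigenstate of energy $z$ lies in $Y(z)$. So all targets survive the truncation, and the levels $a\le n$ do not change for $s<s_0+p$.

Now let $s=s_0+l$ with $l\ge p$. Let $u$ be one of the states $a\le n$ of this chain, with energy $z$ and $\langle u,Hu\rangle=1$. Let $y=\ell+y^0$ be its restriction to a block. Consider the rational function, familiar from skeleton approximation \cite{dkz},
\[
\rho(x)=\prod_{i=1}^{\nu p}\frac{(z-z_i)(x-\omega_i)}{(z-\omega_i)(x-z_i)} .
\]
(If $D$ has fewer than $\nu p$ eigenvalues, complete the list with large numbers; then $\rho(D)=0$.) If $z$ is a node, then $y\in V_{m+1}$ already. Otherwise $\rho(z)=1$, and $(1-\rho(x))/(x-z)$ is a linear combination of the functions $1/(x-z_i)$. In both cases (\ref{res}) gives
\[
y-\rho(D)y^0\in V_{m+1}.
\]
The function $\rho$ vanishes at the first $\nu p$ eigenvalues of $D$, and $0\le(x-\omega_i)/(x-z_i)\le1$ at the others. By (\ref{small}), $\omega_i-z\ge3i^2/L^2$, and $|z-z_i|\le3\cdot4^{-l'}/L^2$ for each of the $\nu$ nodes with $s=s_0+l'$. Hence
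\[
\|\rho(D)\|\le\rho_*\equiv\frac{2^{-\nu p(p-1)}}{[(\nu p)!]^2}.
\]
Also $\langle y^0,Dy^0\rangle=z\langle y^0,y\rangle$, which gives $\langle y^0,Dy^0\rangle\le z^2\|y\|^2/\omega_1$.

The corrections $\rho(D)y^0$ vanish at the ends of the blocks, so their energies simply add. Since $\|u\|^2=1/z$, the squared distance from $u$ to the truncated space, in the energy norm, is at most $\rho_*^2z/\omega_1\le\frac34\,4^{-l}\rho_*^2$. The sum over $a\le n$ is at most $\beta_l=\frac34\,n4^{-l}\rho_*^2$.

A standard Rayleigh--Ritz estimate (see \cite{ko}) now gives
\begin{equation}\label{ritz}
\lambda_a^{\rm old}/\lambda_a^{\rm new}\ge1-\beta_l .
\end{equation}
For completeness we recall the argument. Use the energy as scalar product, restricting to functions of zero mean for free BC's. The ordinary squared norm is then the quadratic form of an operator $K$ with eigenvalues $1/\lambda_a^{\rm old}$. Let $P$ project onto the new space, and $Q$ onto the old states $1,\dots,a$. Then $PKP\ge PQP/\lambda_a^{\rm old}$ and $QPQ\ge(1-\beta_l)Q$. Since $PQP$ and $QPQ$ have the same nonzero eigenvalues, (\ref{ritz}) follows.

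{\em Accumulated error.} For a chain of given length, $l$ decreases by one at each step. The total error up to any step is therefore at most $\sum_{l\ge p}\beta_l=\varepsilon$. This closes the induction and proves Theorem 3.

\section{Wave-Function Reconstruction and Optimality}

We return to free BC's, and let constants depend on $n$. Accurate levels force accurate wave-functions. Suppose that a space $V$ on $N>n+1$ sites contains the constants, and that $1-E_a/\lambda_a\le\varepsilon\le\frac12$ for $1\le a\le n$. Let
\[
u_a(j)=\sqrt{2/N}\,\cos\bigl(\pi a(j-\tfrac12)/N\bigr)
\]
be the exact excited states, and let $P$ project onto the $n+1$ lowest states of $V$. Evaluating ${\rm tr}\,PH$ in the exact basis gives
\[
\sum_{a=1}^n(\lambda_a-E_a)\ge(E_{n+1}-E_n)\sum_{a=1}^n\|u_a-Pu_a\|^2 .
\]
Hence
\begin{equation}\label{wf}
\sum_{a=1}^n\dist(u_a,V)^2\le C\varepsilon .
\end{equation}
Thus the method of Section 5 also reconstructs the wave-functions, uniformly in $N$. Read in the other direction, (\ref{wf}) says that a single block must fit pieces of the wave-functions of {\em all} the longer chains. This limits the accuracy of any BRG.

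\medskip
\noindent{\bf Theorem 4.} {\em Suppose that a $k$-state BRG for free BC's gives, for all large $m$, the exact ground state and $1-E_a(L_m)/\lambda_a^{(m)}\le\varepsilon$ for $1\le a\le n$. Then
\begin{equation}\label{opt}
\varepsilon\ge2^{-k^2/(2\nu)}\,k^{-2k}\,e^{-Ck},\qquad\nu=\lceil n/2\rceil .
\end{equation}
The method of Section 5 attains this bound up to a factor $e^{O(k)}$.}

\medskip
The last sentence follows by putting $p=k/(2\nu)+O(1)$ in (\ref{eps}).

To prove (\ref{opt}) we may assume $\varepsilon\le\frac12$. Let $\kappa=\pi a2^{-s}$, with $a\le n$ and $s\ge s_0$. On one block put $v_\kappa(j)=L_m^{-1/2}e^{i\kappa(j-1/2)/L_m}$, and let $y$ be its component orthogonal to the complexification of $V_m$. On the $b$-th block of the chain with $N=L_{m+s}$ we have $u_a=2^{(1-s)/2}\Ree(e^{i\kappa b}v_\kappa)$. Since $\sum_{b=0}^{2^s-1}e^{2i\kappa b}=0$, (\ref{class}) and (\ref{wf}) give
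\[
\|y\|^2=2^{1-s}\sum_{b=0}^{2^s-1}\|\Ree(e^{i\kappa b}y)\|^2\le\dist(u_a,V_{m+s})^2\le C\varepsilon .
\]
By conjugation the same holds for $-\kappa$.

List the numbers $\pm\pi a2^{-s}$, with $a\le n$ odd and $s\ge s_0$, in order of increasing $s$. Let $\kappa_0,\dots,\kappa_k$ be the first $k+1$ of them. As $\dim V_m\le k$, some combination $\sum c_bv_{\kappa_b}$ with $\sum|c_b|^2=1$ is orthogonal to $V_m$. Its squared norm is then at most $C(k+1)\varepsilon$. Letting $m\to\infty$ along a subsequence, we obtain
\begin{equation}\label{F}
F(x)=\sum_{b=0}^kc_be^{i\kappa_bx},\qquad\sum|c_b|^2=1,\qquad\int_0^1|F|^2dx\le C(k+1)\varepsilon .
\end{equation}

Choose $h$ with $|c_h|\ge(k+1)^{-1/2}$. The operator $\prod_{b\ne h}\bigl(\partial_x-i(\kappa_b-\kappa_h)\bigr)$ sends $e^{-i\kappa_hx}F$ to a constant of modulus $|c_h|\prod_{b\ne h}|\kappa_b-\kappa_h|$. Integrate this identity against $\chi$, the $(k+1)$-fold convolution of the uniform probability density on $[0,1/(k+1)]$. This function is supported in $[0,1]$ and satisfies $|\chi^{(r)}|\le(k+1)(2k+2)^r$ for $r\le k$. Integration by parts gives
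\begin{equation}\label{parts}
|c_h|\prod_{b\ne h}|\kappa_b-\kappa_h|\le(k+1)(2k+2+\pi)^k\Bigl(\int_0^1|F|^2dx\Bigr)^{1/2}.
\end{equation}
By the separation of the numbers $a2^{-s}$ noted in Section 5,
\[
|\kappa_b-\kappa_h|\ge\frac{|\kappa_b|}{n+1}\ge\frac{2^{-s_0-b/(2\nu)}}{n+1}.
\]
So the product in (\ref{parts}) is at least $2^{-k^2/(4\nu)}e^{-Ck}$. Together with (\ref{F}) this proves (\ref{opt}).

\section{Conclusions and Outlook}

Free BC's on the blocks do not by themselves give the correct scaling of the tight-binding chain. The $1/N^2$-law of \cite{ms} is special to two states. With more states the energy truncation changes the exponent, and for large $k$ it removes a fraction $2/(\pi^2k)$ of the resistance at each step. This accounts for the size of the deviations recorded in \cite{cbrg}.

The blocking itself is not responsible for the error. When the kept states are chosen as in Section 5, the accuracy is independent of the length of the chain, for fixed as well as free BC's. For free BC's, the best relative error which $k$ states per block can guarantee for the first $n$ excited levels is
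\[
2^{-k^2/(2\lceil n/2\rceil)}\,k^{-2k}\,e^{O(k)} .
\]
An accuracy $\varepsilon$ therefore costs of order $\sqrt{\ln(1/\varepsilon)}$ states at any size, whereas the energy truncation needs of order $\varepsilon^{-1}\ln N$ states as $N\to\infty$.

Several questions remain. We have not shown that the exponent of the energy truncation exists as a limit for each fixed $k$, nor have we found the next term in (\ref{theta}). Our lower bound is proved only for free BC's and identical blocks. Finally, since $H_{Free}$ is the one-magnon sector of the Heisenberg ferromagnet \cite{ms}, it is natural to ask whether the same truncation rule has a size-independent accuracy for several interacting magnons.

\begin{thebibliography}{99}
\bibitem{wilson} K.G. Wilson, Rev. Mod. Phys. {\bf 47}, 773 (1975).
\bibitem{wn} S.R. White and R.M. Noack, Phys. Rev. Lett. {\bf 68}, 3487 (1992).
\bibitem{white} S.R. White, Phys. Rev. Lett. {\bf 69}, 2863 (1992).
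\bibitem{msn} M.A. Mart\'{\i}n-Delgado, G. Sierra and R.M. Noack, {\em The Density Matrix Renormalization Group applied to single-particle Quantum Mechanics}, cond-mat/9903100.
\bibitem{ms} M.A. Mart\'{\i}n-Delgado and G. Sierra, {\em The Role of Boundary Conditions in the Real-Space Renormalization Group}, cond-mat/9509055.
\bibitem{cbrg} M.A. Mart\'{\i}n-Delgado, J. Rodr\'{\i}guez-Laguna and G. Sierra, {\em The Correlated Block Renormalization Group}, cond-mat/9512130.
\bibitem{rs} J. Rodr\'{\i}guez-Laguna and G. Sierra, {\em Self-replicating Functions and the Renormalization Group}, arXiv:0809.3694.
\bibitem{ev} K. Elssel and H. Voss, SIAM J. Matrix Anal. Appl. {\bf 28}, 386 (2006).
\bibitem{pleijel} \AA. Pleijel, Israel J. Math. {\bf 1}, 166 (1963).
\bibitem{cb} R.R. Craig and M.C.C. Bampton, AIAA J. {\bf 6}, 1313 (1968).
\bibitem{ruhe} A. Ruhe, Linear Algebra Appl. {\bf 58}, 391 (1984).
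\bibitem{dkz} V. Druskin, L. Knizhnerman and M. Zaslavsky, SIAM J. Sci. Comput. {\bf 31}, 3760 (2009).
\bibitem{ko} A.V. Knyazev and J.E. Osborn, SIAM J. Numer. Anal. {\bf 43}, 2647 (2006).
\end{thebibliography}

\end{document}
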